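\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\p}{\partial}
\newcommand{\ve}{\epsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\bt}{\bar\theta}
\newcommand{\bd}{\bar\delta}
\newcommand{\bU}{\bar U}
\newcommand{\rem}[1]{\langle #1\rangle}

\begin{document}
\title{Dispersive Hamiltonian Structures\\ and General Reciprocal Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how an arbitrary reciprocal transformation of both independent variables acts on the Hamiltonian structures of an evolutionary PDE with hydrodynamic limit. The transformed operator is always Hamiltonian, and we give a necessary and sufficient condition for it to be local. In particular, linear reciprocal transformations preserve every local Hamiltonian or bihamiltonian structure, with no assumption of semisimplicity or nondegeneracy. For a semisimple bihamiltonian structure, every reciprocal transformation that preserves locality also preserves the central invariants.
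\end{abstract}

\section{Introduction}
An evolutionary system with hydrodynamic limit has the form
\begin{equation}\label{sys}
u_t=K=V(u)u_x+\ve K_2+\ve^2K_3+\cdots,\qquad u=(u^1,\dots,u^n)^T,
\end{equation}
where $K_j$ is a differential polynomial containing $j$ derivatives in $x$. Two conservation laws $a_t=b_x$ and $p_t=q_x$, whose densities and fluxes may depend on derivatives of $u$, define a reciprocal transformation
\begin{equation}\label{rec}
dy=a\,dx+b\,dt,\qquad ds=p\,dx+q\,dt .
\end{equation}
It is called linear if $a,b,p,q$ are constants. It takes (\ref{sys}) to a system
\begin{equation}\label{new}
u_s=\bar K=\bar V(u)u_y+\cdots
\end{equation}
of the same form. For the classification program of Dubrovin and Zhang \cite{DZ}, one wants to know what happens to the Hamiltonian structures of (\ref{sys}).

For linear transformations and $\ve=0$, Tsarev \cite{Ts} and Pavlov \cite{Pav} showed that a nondegenerate Hamiltonian structure of hydrodynamic type is preserved. Xue and Zhang \cite{XZ} proved the same for bihamiltonian structures. The dispersive analogue was conjectured in \cite{LZ2}. Liu, Wang and Zhang \cite{LWZ} proved it for bihamiltonian structures with \emph{semisimple} hydrodynamic limit, and showed that the central invariants do not change. Their proof uses vanishing theorems for variational bihamiltonian cohomology, so it needs both semisimplicity and the second Hamiltonian structure.

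Nonlinear transformations usually destroy locality. For $\ve=0$, Ferapontov and Pavlov \cite{FP} computed the resulting nonlocal operators. Ferapontov \cite{Fe} showed that locality survives when (\ref{rec}) is built from Casimirs, momentum and energy subject to quadratic constraints. Further conditions, and a converse for diagonalizable systems with $n\ge5$, are given in \cite{AG,Ab}; homogeneous third order operators are treated in \cite{FPV}. For dispersive systems and transformations with $s=t$, Liu and Zhang \cite{LZ1} found the transformation rule and a locality criterion, and proved the invariance of the central invariants; see also \cite{LSV}. The general case does not follow by composing the results of \cite{LZ1} and \cite{LWZ}, since the intermediate operators are in general nonlocal.

In this paper we treat all transformations (\ref{rec}) and all local Hamiltonian operators, for every $n$ and to all orders in $\ve$. We prove that the Hamiltonian property and compatibility are always preserved, and we determine exactly when the transformed operator is local. Linear transformations always satisfy the criterion, so the preservation theorems of \cite{XZ,LWZ} hold with no hypothesis on the Hamiltonian operators.

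We use two earlier ideas. From \cite{LWZ} we take the strategy of transporting the odd flow of a Hamiltonian structure and looking for a new odd variable in which this flow is again generated by a bivector. From Kersten, Krasil'shchik, Verbovetsky and Vitolo \cite{KKVV} we take the view of multivectors as conservation laws of the system coupled to its adjoint linearization, a description that does not single out a space variable. We read the new odd variable off Green's formula, and this replaces the cohomological argument.

The results are stated in Sec.\,\ref{s2} and proved in Sec.\,\ref{s3}. Sec.\,\ref{s4} contains two examples, and Sec.\,\ref{s5} some closing remarks.

\section{The main results}\label{s2}
Let $\A$ be the algebra of differential polynomials in $u$ with coefficients analytic on a ball in $\mathbb R^n$, completed with respect to the degree $\deg u^{(k)}=k$. The parameter $\ve$ only records this degree, and we omit it. A subscript $0$ denotes the part of degree zero. We write $\p=D_x$ and $D_t$ for the total derivatives, $\ell_F=\sum_k(\p F/\p u^{(k)})\p^k$ for the linearization of $F$, and a star for the formal adjoint. Differential and pseudodifferential operators are completed in the same way, with $\deg\p=1$. Thus a differential operator with invertible part of degree zero has a differential inverse.

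We exclude the trivial systems $u_t=c\,u_x$ with $c$ constant. As usual, we require that the matrix
\begin{equation}\label{Bmat}
B=(a_0q_0-b_0p_0)\,(q_0I-p_0V)^{-1}
\end{equation}
be defined and invertible on the ball. Indices $\mu,\nu$ run over $x,t$, indices $\alpha,\beta$ run over $y,s$, and repeated indices are summed. We write the forms (\ref{rec}) as $\omega^\alpha=\omega^\alpha_\mu dx^\mu$ and define $D_y,D_s$ by $D_\mu=\omega^\alpha_\mu D_\alpha$. Subscripts of a one-form denote its components:
\[
\Omega=\Omega_xdx+\Omega_tdt=\Omega_ydy+\Omega_sds .
\]
We also use the matrices
\[
\omega=\begin{pmatrix}a&b\\p&q\end{pmatrix},\qquad
\bU=(u_y,u_s),\qquad U=(u_x,u_t)=\bU\omega,\qquad
\ell=\begin{pmatrix}\ell_a\\ \ell_p\end{pmatrix}.
\]

We recall the description of multivectors by odd variables (see \cite{Ge,LZ1,LWZ}). Let $\hA$ be obtained from $\A$ by adjoining odd variables $\theta_i^{(k)}$ of degree $k$ and super degree one. A local $m$-vector is an element $P$ of super degree $m$ in $\hA/\p\hA$. Its \emph{flow} is the derivation $E_P$ that commutes with $\p$ and satisfies
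\begin{equation}\label{flow}
E_Pu=\frac{\delta P}{\delta\theta},\qquad E_P\theta=(-1)^m\frac{\delta P}{\delta u}.
\end{equation}
The Schouten bracket is $[P,Q]=\int E_PQ$. One has $E_{[P,Q]}=(-1)^{m-1}[E_P,E_Q]$, and $E_P$ determines $P$ when $m\ge1$. A skew-adjoint differential operator $J$ corresponds to $P=\frac12\int\theta\cdot J\theta$, and it is Hamiltonian if and only if $E_P^2=0$. We call $P$, or $J$, \emph{invariant} if $[P,\int\theta\cdot K]=0$. Every Hamiltonian structure of (\ref{sys}) is invariant.

The flow of $\int\theta\cdot K$ extends $D_t$ to $\hA$ by $D_t\theta=-\ell_K^*\theta$. Green's formula
\[
\theta\cdot\ell_K\phi-(\ell_K^*\theta)\cdot\phi=\p\,G(\theta,\phi)
\]
defines a bilinear expression $G$, and the form
\begin{equation}\label{green}
\Theta(\theta,\phi)=\theta\cdot\phi\,dx+G(\theta,\phi)\,dt
\end{equation}
is closed whenever $D_t\phi=\ell_K\phi$. Let $\hA'$, $\bt$ and $\bar\Theta$ be the corresponding objects for the system (\ref{new}), with space variable $y$.

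For a generic solution $\phi$ of $D_s\phi=\ell_{\bar K}\phi$ we have $D_x\phi=BD_y\phi+\cdots$. So the $y$-derivatives of $\phi$ can be expressed through its $x$-derivatives, and integration by parts gives
\begin{equation}\label{T}
\bar\Theta(\bt,\phi)_x=(T\bt)\cdot\phi+\p(\cdots)
\end{equation}
with a unique differential operator $T=B^T+\cdots$. We define the transform $\bar J$ of an invariant operator $J$ by
\begin{equation}\label{Jbar}
\bar J\bt=R\,J\,R^*(T\bt),\qquad R=I-\bU\,\p^{-1}\ell .
\end{equation}
The operator $R$ converts a variation of a solution at fixed $(x,t)$ into the same variation at fixed $(y,s)$. For $s=t$, formula (\ref{Jbar}) is the known rule \cite{LSV}. The passage between $y$-derivatives of $\bt$ and $x$-derivatives of $T\bt$ is local in both directions. Accordingly, we say that $J$ \emph{stays local} if $RJR^*$ is a differential operator; then $\bar J$ is a differential operator in $D_y$.

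Nonlocal operators are handled by means of odd potentials, as in \cite{KKV,LZ1,LV}. Precisely, we adjoin to $\hA'$ finitely many variables of super degree one. The total derivatives of each involve only $\hA'$ and the preceding ones, and the kernels of $D_x$ and $D_y$ must still consist of constants. We call $\bar J$ \emph{Hamiltonian} if $\bar J\bt$ is defined in such an extension, and the extension has an odd derivation $E$ commuting with $D_y$ such that
\begin{equation}\label{nl}
Eu=\frac{\delta \bar P}{\delta\bt}=\bar J\bt,\qquad
E\bt=\frac{\delta \bar P}{\delta u},\qquad E^2=0,
\end{equation}
where $\bar P=\frac12\int\bt\cdot\bar J\bt\,dy$. Variational derivatives are defined by integration by parts in the extension. We call $\bar J$ invariant if $E$ commutes with $D_s$. For differential operators these are the usual notions.

\begin{theorem}\label{t1}
For every reciprocal transformation (\ref{rec}) and every invariant Hamiltonian operator $J$ of (\ref{sys}), the operator $\bar J$ is an invariant, possibly nonlocal, Hamiltonian operator of (\ref{new}). Pencils of Hamiltonian operators are transformed to pencils of Hamiltonian operators.
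\end{theorem}

Let $g(u)$ be the part of degree zero of the coefficient of $\p$ in $J$. It may be degenerate or zero. Note that $\ell_0$ is the Jacobian matrix of $(a_0,p_0)$.

\begin{theorem}\label{t2}
An invariant Hamiltonian operator $J$ stays local if and only if there is a constant $2\times2$ matrix $C$ such that
\begin{gather}
\Big(J\frac{\delta}{\delta u}\int a\,dx,\ \ J\frac{\delta}{\delta u}\int p\,dx\Big)=(u_x,u_t)\,C,\label{c1}\\
S:=\omega_0C+C^T\omega_0^T-\ell_0\,g\,\ell_0^T=0.\label{c2}
\end{gather}
If (\ref{c1}) holds, then $S$ is constant and the nonlocal part of $RJR^*$ equals $\bU S\,\p^{-1}\bU^T$. If $J$ stays local and $J_0=0$, then $\bar J_0=0$ and $\bar g=BgB^T$.
\end{theorem}

Thus (\ref{c2}) consists of three numerical conditions, which can be checked at a single point in the dispersionless limit. The next theorem deals with the other flows of a hierarchy.

\begin{theorem}\label{t3}
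Suppose that $J$ stays local. Let $\Omega$ be a closed one-form with components in $\A$, put $H=\int\Omega_xdx$ and $\bar H=\int\Omega_ydy$, and consider the symmetry $u_\tau=J\,\delta H/\delta u$. There are $\eta^\alpha\in\A$ such that the forms $\omega^\alpha+\eta^\alpha d\tau$ are closed and the transformed symmetry is
\begin{equation}\label{ham}
u_\tau-\eta^\alpha u_\alpha=\bar J\,\frac{\delta\bar H}{\delta u}.
\end{equation}
If the symmetry preserves a second invariant Hamiltonian operator $J_2$ that stays local, then the transformed symmetry preserves $\bar J_2$. Commuting symmetries of this kind without terms of degree zero remain commuting.
\end{theorem}

Suppose that $J$ has a nondegenerate leading term of hydrodynamic type and stays local. Then $\bar J$ also has such a leading term, so every flow of positive degree that preserves $\bar J$ has a Hamiltonian \cite{Ge,DMS,DZ}. Hence, if a bihamiltonian structure of this type stays local, the system (\ref{new}) and the whole transformed hierarchy are bihamiltonian.

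\begin{theorem}\label{t4}
Let (\ref{rec}) be linear. Then there is an isomorphism $P\mapsto\bar P$ between the graded Lie algebras of invariant local multivectors of positive super degree of (\ref{sys}) and of (\ref{new}), given on bivectors by (\ref{Jbar}). Every invariant Hamiltonian operator stays local, and (\ref{ham}) holds with $\eta^\alpha=0$. In particular, if the flows $u_x$ and $u_t$ are Hamiltonian with respect to each of several compatible operators $J_i$, then (\ref{new}) is Hamiltonian with respect to each of the compatible local operators $\bar J_i$.
\end{theorem}

Finally, a pair $J_1,J_2$ of compatible Hamiltonian operators with nondegenerate hydrodynamic leading terms is \emph{semisimple} if the roots $r^1,\dots,r^n$ of $\det(g_2-\lambda g_1)$ are distinct and form a system of coordinates. Both metrics are diagonal in these coordinates. The symbol $\pi_j(k)$ of $J_j$ is obtained by setting all derivatives of $u$ to zero and replacing $\p$ by $k$. The roots of $\det(\pi_2-\lambda\pi_1)$ are
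\begin{equation}\label{ci}
\lambda^i(k)=r^i+3f^ic_i\,k^2+O(k^4),\qquad f^i=g_1(dr^i,dr^i)
\end{equation}
(no summation), where $c_i(r^i)$ are the central invariants of \cite{DLZ}.

\begin{theorem}\label{t5}
Let $J_1,J_2$ be an invariant semisimple pair.
\begin{enumerate}
\item If both operators stay local, then $\bar J_1,\bar J_2$ is a semisimple pair with the same canonical coordinates and the same central invariants.
\item Every reciprocal transformation of $u_t=Vu_x$ under which the leading terms of $J_1,J_2$ stay local is the leading term of a reciprocal transformation of (\ref{sys}) under which $J_1,J_2$ stay local.
\end{enumerate}
\end{theorem}

\begin{remark}
Analyticity is used only for the necessity of (\ref{c1}) and (\ref{c2}). Everything else holds for smooth coefficients if ``stays local'' is read as these two conditions. In particular, this applies to Theorems \ref{t1} and \ref{t4}.
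\end{remark}

\section{Proof of the main results}\label{s3}
Let $Y_1=u_x$, $Y_2=u_t$, $Y_3,\dots,Y_r\in\A^n$ be symmetries of (\ref{sys}) that are linearly independent over $\mathbb R$. Let $\B$ be obtained from $\hA$ by adjoining odd variables $\zeta_A$ with
\[
d\zeta_A=\Theta(\theta,Y_A),\qquad A=1,\dots,r,
\]
where $d=dx^\mu D_\mu=\omega^\alpha D_\alpha$. We write $\zeta_x,\zeta_t$ for $\zeta_1,\zeta_2$, and $\B_0$ for the algebra with $r=2$.

\begin{lemma}\label{l1}
The $D_y^ku$ are free generators of $\A$, and the $D_y^k\theta$ are free generators of $\hA$ over $\A$. The kernels of $D_x$ and $D_y$ on $\B$ consist of constants. Hence a closed form of positive super degree vanishes if its $x$-component or its $y$-component does.
\end{lemma}
\begin{proof}
We have $D_y^ku=B^{-k}u^{(k)}+\cdots$ and $D_y^k\theta=(B^T)^{-k}\theta^{(k)}+\cdots$. The omitted terms either have degree $k$ and contain only lower derivatives, or have higher degree. This triangular substitution is invertible, which proves the first assertion. The remaining assertions follow for $\hA$.

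Let $D$ be $D_x$ or $D_y$, and suppose that $DF=0$, where $F\in\B$ has degree $j\ge1$ in the $\zeta_A$. The coefficients of the monomials of degree $j$ are then constants. The coefficient in $DF$ of a suitable monomial of degree $j-1$ shows that the corresponding component of $\Theta(\theta,c^AY_A)$ lies in $D\hA$, for some constants $c^A$ not all zero. By the last assertion for $\hA$, this form lies in $d\hA$. Thus $\theta\cdot c^AY_A\in\p\hA$, so $c^AY_A=0$, a contradiction.
\end{proof}

Next we introduce a generic variation. Let $\N$ be the completed free $\B$-module generated by $\delta u^{(k)}$, $\delta\theta^{(k)}$, $\delta\zeta_A$ and two even symbols $\xi^\alpha$. We regard $\delta$ as an even derivation of the algebra $\B\oplus\N$, with $\N^2=0$ and $\delta\N=0$. The total derivatives extend to commuting derivations by
\[
[D_\mu,\delta]=0,\qquad D_\mu\xi^\alpha=\delta\omega^\alpha_\mu .
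\]
We give $\zeta_A$ and $\xi^\alpha$ degree $-1$, so that total derivatives raise the degree. Integration by parts is then unique: an expression $\sum_kF_k\cdot\delta u^{(k)}$ equals $F\cdot\delta u+\p\gamma$ for exactly one $F$ and one $\gamma$ of the same form. The same holds for $\delta\theta$.

To avoid signs we use only even derivations. For an $m$-vector $P$, put $Z=E_P$ if $m$ is odd and $Z=\kappa E_P$ if $m$ is even. Here $\kappa$ is an auxiliary odd constant of super degree zero. We call $Z$ the \emph{even flow} of $P$. Then $f=\frac1m\theta\cdot Zu$ is a density of $P$, respectively of $-\kappa P$, and (\ref{flow}) says that
\begin{equation}\label{hameq}
\delta f=\delta\theta\cdot Zu-Z\theta\cdot\delta u+\p(\cdots).
\end{equation}

If $Z$ is an even derivation commuting with $D_x$ and $D_t$, we call elements $\eta^\alpha$ with $D_\mu\eta^\alpha=Z\omega^\alpha_\mu$ \emph{shifts} of $Z$, and we put
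\[
\bar Z=Z-\eta^\alpha D_\alpha .
\]
For example, $\bd=\delta-\xi^\alpha D_\alpha$. On one-forms, $Z$ acts on the components $\Omega_\mu$, and $\bar Z$ acts on the components $\Omega_\alpha$.

\begin{lemma}\label{l2}
The derivation $\bar Z$ commutes with $D_y$ and $D_s$. For a closed form $\Omega$, and for two derivations with shifts, we have
\begin{gather}
Z\Omega=\bar Z\Omega+d(\eta^\alpha\Omega_\alpha),\label{cartan}\\
[\bar Z_1,\bar Z_2]=[Z_1,Z_2]-(Z_1\eta_2^\alpha-Z_2\eta_1^\alpha)D_\alpha .\label{comm}
\end{gather}
The elements $Z_1\eta_2^\alpha-Z_2\eta_1^\alpha$ are shifts of $[Z_1,Z_2]$.
\end{lemma}
\begin{proof}
From $[Z,\omega^\alpha_\mu D_\alpha]=0$ we get $[Z,D_\beta]=-(D_\beta\eta^\alpha)D_\alpha$. This gives the first assertion and, on expanding the commutator, (\ref{comm}). Next,
\[
Z\Omega=(Z\Omega_\alpha)\omega^\alpha+\Omega_\alpha d\eta^\alpha
=\bar Z\Omega+\eta^\beta(D_\beta\Omega_\alpha)\omega^\alpha+\Omega_\alpha d\eta^\alpha,
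\]
and $D_\beta\Omega_\alpha=D_\alpha\Omega_\beta$ gives (\ref{cartan}). The last assertion follows by applying $D_\mu$.
\end{proof}

Let $\B_0'=\hA'[\bar\zeta_y,\bar\zeta_s]$, with $d\bar\zeta_\alpha=\bar\Theta(\bt,u_\alpha)$, be the analogue of $\B_0$ for (\ref{new}). We abbreviate $\Theta=\Theta(\theta,\delta u)$ and $\bar\Theta=\bar\Theta(\bt,\bd u)$.

\begin{lemma}\label{l3}
There is an isomorphism of $\A$-algebras $\B_0'\cong\B_0$ that preserves $d$ and the super degree, and under which
\begin{equation}\label{match}
\bar\Theta=\Theta+d\Gamma
\end{equation}
for some $\Gamma\in\N$. For $\vartheta=T\bt$ there is $\chi\in\B_0^2$ such that
\begin{equation}\label{theta}
\theta=\vartheta+\ell^*\chi,\qquad \p\chi=\bU^T\vartheta ;
\end{equation}
that is, $\theta=R^*T\bt$. If (\ref{rec}) is linear, the isomorphism identifies $\hA'$ with $\hA$.
\end{lemma}
\begin{proof}
Define $\bar\xi^\mu$ by $\omega^\alpha_\mu\bar\xi^\mu=-\xi^\alpha$, so that $\delta=\bd-\bar\xi^\mu D_\mu$. Formula (\ref{cartan}) for $\Omega=dx^\mu$ gives $d\bar\xi^\mu=\bd(dx^\mu)$. Thus the $\bar\xi^\mu$ are shifts of $\bd$ for the inverse transformation, and the two systems play symmetric roles.

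Let $\M$ and $\bar\M$ be the completed $\B_0$-spans of the $D_x^k\delta u$ and of the $D_y^k\bd u=\bd(D_y^ku)$, respectively. By Lemma \ref{l1} the latter elements are a basis of $\bar\M$, and
\[
\M\oplus\B_0\xi^y\oplus\B_0\xi^s=\bar\M\oplus\B_0\bar\xi^x\oplus\B_0\bar\xi^t .
\]
In the second decomposition, the coefficient of $\bar\xi^\mu$ in $\Theta$ is $-\Theta(\theta,u_\mu)=-d\zeta_\mu$. Hence the closed form
\begin{equation}\label{aux}
\Theta+d(\zeta_\mu\bar\xi^\mu)
\end{equation}
has components in $\bar\M$. Write its $y$-component as $\bt\cdot\bd u-D_y\gamma$ with $\bt\in\B_0^n$ and $\gamma\in\bar\M$. This defines the image of $\bt$.

Put $\Gamma=\zeta_\mu\bar\xi^\mu+\gamma$. Then $\Theta+d\Gamma=\bt\cdot\bd u\,dy+\sigma\,ds$ with $\sigma\in\bar\M$. Since $D_s\bd u=\ell_{\bar K}\bd u$, the closedness of this form reads
\[
(D_s\bt+\ell_{\bar K}^*\bt)\cdot\bd u=D_y\big(\sigma-\bar G(\bt,\bd u)\big).
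\]
By uniqueness of integration by parts, $D_s\bt=-\ell^*_{\bar K}\bt$ and $\sigma=\bar G(\bt,\bd u)$. This proves (\ref{match}).

Now write $\Gamma=-\bar\zeta_\alpha\xi^\alpha-\gamma'$ with $\gamma'\in\M$, which defines the image of $\bar\zeta_\alpha$. The coefficient of $\xi^\alpha$ in (\ref{match}) gives $d\bar\zeta_\alpha=\bar\Theta(\bt,u_\alpha)$. So we have a homomorphism $\Phi:\B_0'\to\B_0$ commuting with $d$. The same construction for the inverse transformation gives $\Phi':\B_0\to\B'_0$. Equation (\ref{match}) can be written as
\[
\bar\Theta+d(\bar\zeta_\alpha\xi^\alpha+\gamma')=\Theta .
\]
By uniqueness of integration by parts, this is the image under $\Phi$ of the identity that defines $\Phi'$. Hence $\Phi\Phi'$ fixes $\theta$ and $\zeta_\mu$. By symmetry, $\Phi$ and $\Phi'$ are mutually inverse. In the linear case $d\bar\xi^\mu=0$, so (\ref{aux}) does not contain $\zeta_\mu$. Then $\Phi\hA'\subset\hA$, and equality holds by symmetry.

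Finally, by (\ref{T}) the $x$-component of (\ref{match}) has the form
\[
\vartheta\cdot(\delta u-u_\alpha\xi^\alpha)-\theta\cdot\delta u
=\p(\gamma''-\chi_\alpha\xi^\alpha),\qquad\gamma''\in\M .
\]
The coefficients of $\xi^\alpha$ give $\p\chi=\bU^T\vartheta$. Since $\p\xi=\ell\,\delta u$, the remaining terms give $\theta=\vartheta+\ell^*\chi$.
\end{proof}

From now on we identify $\B_0'$ with $\B_0$. Then $\B$ is an extension of $\hA'$ of the kind described in Sec.\,\ref{s2}, with potentials $\bar\zeta_y,\bar\zeta_s,\zeta_3,\dots,\zeta_r$. Also, $u_y$ and $u_s$ are linearly independent over $\mathbb R$, because $c^\alpha u_\alpha=0$ implies $D_y(c^\alpha\bar\zeta_\alpha)=0$.

Let $\bar\N$ be the completed $\B$-span of $\bd\B$. It has the basis $D_y^k\bd u$, $D_y^k\bd\bt$, $\bd\bar\zeta_\alpha$, $\bd\zeta_A$ $(A\ge3)$. It is stable under $D_y$ and contains $D_y\bar\xi^\mu$, and
\[
\N=\bar\N\oplus\B\bar\xi^x\oplus\B\bar\xi^t .
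\]

Let $P$ be an invariant $m$-vector, $m\ge1$, that is preserved by $Y_3,\dots,Y_r$, and let $Z$ be its even flow. Then $Z(\theta\cdot Y_A)\in\p\hA$ for all $A$, so $Z\Theta(\theta,Y_A)$ is exact by Lemma \ref{l1}. Hence $Z$ extends uniquely to a derivation of $\B$ that commutes with $d$ and raises the super degree by $m-1$.

\begin{lemma}\label{l4}
Suppose that $Z$ has shifts $\eta^\alpha\in\B$ of super degree $m-1$, and put $\bar f=\frac1m\bt\cdot\bar Zu$. Then
\begin{equation}\label{key}
\bd\bar f=\bd\bt\cdot\bar Zu-\bar Z\bt\cdot\bd u+D_y\sigma,\qquad\sigma\in\bar\N .
\end{equation}
For $m\ge2$, the coefficients of $\bd\bt$ and $\bd u$ in such an identity are determined by $\bar f$. If $r=2$ and $\bar Zu$ contains no potentials, then for every $m\ge1$ the derivation $\bar Z$ restricts on $\hA'$ to the even flow of an invariant local $m$-vector $\bar P$ of (\ref{new}).
\end{lemma}
\begin{proof}
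Extend $Z$ to $\N$ by $Z\delta=\delta Z$ and $Z\xi^\alpha=\delta\eta^\alpha$. It still commutes with $D_x$ and $D_t$, and (\ref{comm}) gives $[\bar Z,\bd]=0$.

Since $P$ is invariant, there is a closed form $\Omega$ of super degree $m$ with $\Omega_x=(m-1)f$. By (\ref{hameq}),
\[
Z(\theta\cdot\delta u)=m\,\delta f-\delta\theta\cdot Zu+Z\theta\cdot\delta u
=\delta\Omega_x+\p\sigma_1 .
\]
The closed form $Z\Theta-\delta\Omega-d\sigma_1$ has zero $x$-component. It therefore vanishes, because $\p$ is injective on the span of the $\delta u^{(k)}$ and $\delta\theta^{(k)}$. Using (\ref{cartan}) and (\ref{match}) we obtain
\[
\bar Z\bar\Theta\equiv Z\bar\Theta\equiv Z\Theta\equiv\delta\Omega\equiv\bd\Omega\pmod{d\N}.
\]
The $y$-component of this relation is
\begin{equation}\label{key2}
m\,\bd\bar f-\bd\bt\cdot\bar Zu+\bar Z\bt\cdot\bd u=\bd\Omega_y+D_y\sigma_2,\qquad\sigma_2\in\N .
\end{equation}

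Let $\iota:\N\to\B$ be the $\B$-linear map with $\iota\xi^\alpha=0$ and $\iota\,\delta F=jF$ for $F$ of super degree $j$. It commutes with $d$, and $\iota\bd=\iota\delta$. Applying it to (\ref{key2}), we find that $\Omega_y-(m-1)\bar f\in D_y\B$. Substituting this back gives (\ref{key}) with some $\sigma\in\N$ of super degree $m$. All the other terms of (\ref{key}) lie in $\bar\N$, so the coefficients of $\bar\xi^\mu$ in $\sigma$ are annihilated by $D_y$. They have super degree $m\ge1$ and vanish by Lemma \ref{l1}. Thus $\sigma\in\bar\N$.

For uniqueness, suppose that
\begin{equation}\label{uniq}
\bd\bt\cdot F+F'\cdot\bd u=D_y\sigma',
\end{equation}
where $\sigma'\in\bar\N$ has super degree $m\ge2$. The coefficients of $\bd\zeta_A$ $(A\ge3)$ in $\sigma'$ are annihilated by $D_y$ and have positive super degree, so they vanish. The same argument then applies to the coefficients of $\bd\bar\zeta_\alpha$. Uniqueness of integration by parts now gives $F=F'=0$.

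Finally, let $r=2$ and let $\bar Zu$ be local. Then $\bar f$ defines a local $m$-vector $\bar P$, whose even flow $Z'$ satisfies the analogue of (\ref{hameq}). Subtracting this from (\ref{key}) gives (\ref{uniq}) with $F=(\bar Z-Z')u$ and $F'=(Z'-\bar Z)\bt$. So $\bar Z=Z'$ on $\hA'$ if $m\ge2$. If $m=1$, the coefficients $c^\alpha$ of $\bd\bar\zeta_\alpha$ in $\sigma'$ are constants, and integration by parts gives $F=c^\alpha u_\alpha$. But in this case $F=0$ by the definition of $\bar f$. Hence $c^\alpha=0$, and again $F'=0$. The multivector $\bar P$ is invariant because $\bar Z$ commutes with $D_s$.
\end{proof}

For a matrix differential operator $O$, let $\rem{O}$ be the matrix over $\A$ defined by $O=\p\circ O_1+\rem O$ with $O_1$ differential. Then $\rem O^T=O^*(I)$ and $\rem{O\circ\p}=-\p\rem O$, and $\rem{O\circ F}=\rem OF$ for a matrix $F$ over $\A$. Let $Y=(Y^y,Y^s)=J\ell^*(I)$ be the left-hand side of (\ref{c1}). Thus
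\begin{equation}\label{M}
J\ell^*=Y+M\p,\qquad\rem{\ell J}=-Y^T
\end{equation}
for some differential operator $M$.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $P$ be the bivector of $J$. The columns $Y^\alpha$ are Hamiltonian flows of conserved functionals, so they are symmetries of (\ref{sys}) and preserve $P$. Take for $Y_1,\dots,Y_r$ a basis of the span of $u_x,u_t,Y^y,Y^s$. By (\ref{M}), $\ell J\theta=\p\eta$ for some $\eta\in\B^2$ of super degree one. Lemma \ref{l1} then gives $d\eta^\alpha=E_P\omega^\alpha$.

Put $E=E_P-\eta^\alpha D_\alpha$. By Lemma \ref{l2} it commutes with $D_y$ and $D_s$, and by (\ref{theta})
\begin{equation}\label{Eu}
Eu=J\theta-\bU\eta=RJR^*T\bt=\bar J\bt .
\end{equation}
Lemma \ref{l4}, applied to $\bar Z=\kappa E$, gives the first two equations of (\ref{nl}).

Take $Z_i=\kappa_iE_P$ with shifts $\eta_i=\kappa_i\eta$, for two independent odd constants $\kappa_1,\kappa_2$. Then $[Z_1,Z_2]=0$ on $\hA$. So the elements $[Z_1,Z_2]\zeta_A$ and $Z_1\eta_2^\alpha-Z_2\eta_1^\alpha$ are annihilated by $d$. They have positive super degree, hence they vanish. Now (\ref{comm}) gives $[\kappa_1E,\kappa_2E]=0$, that is, $E^2=0$. The assertion about pencils follows because (\ref{Jbar}) is linear in $J$.
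\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Since the forms $\omega^\alpha$ are closed, the operator $\p\circ\omega-\ell\circ U$ annihilates constant vectors. Hence
\begin{equation}\label{N}
\p\circ\omega-\ell\circ U=N\p
\end{equation}
for a differential operator $N$. We have $N_0=\omega_0$, so $N$ is invertible. Writing (\ref{N}) as $\p-\ell\circ\bU=N\p\circ\omega^{-1}$, we find that
\[
(I+U\p^{-1}N^{-1}\ell)\,R=I .
\]

Suppose that $J'=RJR^*$ is differential. Then $JR^*=(I+U\p^{-1}N^{-1}\ell)J'$, where $R^*=I+\ell^*\p^{-1}\bU^T$. Comparing the nonlocal parts gives
\begin{equation}\label{tails}
Y\p^{-1}\bU^T=U\p^{-1}\rem{N^{-1}\ell J'} .
\end{equation}
The map $F\otimes F'\mapsto F\p^{-1}F'$ is injective on $\A\otimes_{\mathbb R}\A$. Indeed, $\sum_iF_i\p^{-1}F_i'=0$ means that $\sum_iF_i\,\p^k(F_i')=0$ for all $k$. If the $F'_i$ are linearly independent, a constant linear substitution makes their lowest homogeneous parts linearly independent. Their Wronskian is then nonzero, and since $\A$ is an integral domain, all $F_i$ vanish. So (\ref{tails}) says that
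\[
Y^\alpha\otimes u_\alpha\in(\mathbb Ru_x+\mathbb Ru_t)\otimes\A^n .
\]
As $u_y$ and $u_s$ are linearly independent, (\ref{c1}) follows.

Now assume only (\ref{c1}), that is, $Y=UC$. From (\ref{M}) and (\ref{N}) we get
\begin{equation}\label{calc}
\begin{aligned}
JR^*&=J+M\bU^T+UC\,\p^{-1}\bU^T,\\
\ell JR^*&=\p\circ\omega C\,\p^{-1}\bU^T+O,\qquad O=\ell J+\ell M\bU^T-NC\bU^T .
\end{aligned}
\end{equation}
Here $\rem O=-\tilde S\bU^T$, where $\tilde S=C^T\omega^T+\rem NC-\rem{\ell M}$. Writing $O=\p\circ O_1+\rem O$ and using $\bU\omega=U$, we obtain
\begin{equation}\label{RJR}
RJR^*=J+M\bU^T-\bU O_1+\bU\p^{-1}\tilde S\bU^T .
\end{equation}

The operator
\[
O'=\ell J\ell^*=\p\circ\omega C+(\ell M-NC)\p
\]
is skew-adjoint, so $\rem{O'}+O'(I)^T=0$. This equation reads $\p\tilde S=0$. Thus $\tilde S$ is constant and equals its part of degree zero. The part of degree zero of (\ref{c1}) is $J_0\ell_0^T=0$, whence $\ell_0J_0=0$. Since $M_0-g\ell_0^T$ has $J_0$ as a left factor, we get $(\ell M)_0=\ell_0g\ell_0^T$. Therefore $\tilde S=S$. By the injectivity proved above, the last term of (\ref{RJR}) vanishes if and only if $S=0$. This proves the criterion.

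When $S=0$, the same calculation can be done in $\B_0$, with $\chi$ in place of $\p^{-1}\bU^T\vartheta$. It gives $\eta=\omega C\chi+O_1\vartheta$ and
\begin{equation}\label{loc}
Eu=\bar J\bt=(J+M\bU^T-\bU O_1)\,T\bt .
\end{equation}
So the last part of Lemma \ref{l4} applies: $E$ is the flow of a local bivector, and $\bar J$ is a Hamiltonian differential operator in the ordinary sense.

If $J_0=0$, then (\ref{loc}) and $D_x\bt=B^TD_y\bt+\cdots$ give $\bar J_0=0$ and $\bar g=g(B^T)^2$. The leading term of the invariance condition $D_t(J\theta)=\ell_KJ\theta$ is $gV^T=Vg$. Hence $\bar g=BgB^T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The gradient $\psi=\delta H/\delta u$ of a conserved functional satisfies $D_t\psi=-\ell_K^*\psi$. There is a differential operator $\gamma$ with $\psi\cdot\delta u=\delta\Omega_x+\p\gamma(\delta u)$. Since both sides extend to closed forms,
\[
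\Theta(\psi,\delta u)=\delta\Omega+d\gamma(\delta u).
\]
Replacing $\delta u$ by $u_\mu$ gives $\Theta(\psi,u_\mu)=d(\Omega_\mu+\gamma(u_\mu))$. Thus the substitution
\[
\theta\mapsto\psi,\qquad\zeta_\mu\mapsto\Omega_\mu+\gamma(u_\mu)
\]
defines an $\A$-linear map, commuting with $d$, from the part of super degree one of $\B_0$ to $\A$. By (\ref{cartan}) it sends the form (\ref{aux}) to
\[
\bd\Omega+d\big(\gamma(\delta u)+\gamma(u_\mu)\bar\xi^\mu\big).
\]
The expression in parentheses lies in $\bar\M$. By the definition of $\bt$, the substitution therefore sends $\bt$ to $\delta\bar H/\delta u$. Applying it to (\ref{Eu}) and to $d\eta^\alpha=E_P\omega^\alpha$, we obtain (\ref{ham}) and the closedness of $\omega^\alpha+\eta^\alpha d\tau$.

Let $Z_1$ be the flow of $\int\theta\cdot u_\tau$, with the shifts just found. By Lemma \ref{l4}, $\bar Z_1$ is the flow of the transformed symmetry. Let $Z_2$ be the even flow of $J_2$, or of a second symmetry as in the theorem. Then $[Z_1,Z_2]=0$, so $Z_1\eta_2^\alpha-Z_2\eta_1^\alpha$ is constant. It has super degree one in the first case and positive degree in the second, so it vanishes. By (\ref{comm}), $[\bar Z_1,\bar Z_2]=0$.
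\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Here $\ell=0$ and $R=I$, and every flow has the shifts $\eta^\alpha=0$. By Lemma \ref{l3}, $\hA'=\hA$. So Lemma \ref{l4} assigns to each invariant $P$ an invariant local $\bar P$ with $E_{\bar P}=E_P$. A multivector of positive super degree is determined by its flow, and Schouten brackets correspond to commutators of flows. Hence $P\mapsto\bar P$ is a homomorphism, and the inverse transformation gives its inverse. By (\ref{theta}) it agrees with (\ref{Jbar}) on bivectors.

The Hamiltonians of $u_x$ and $u_t$ are conserved, by skew-symmetry. So the last assertion follows from (\ref{ham}) and $u_s=(aq-bp)^{-1}(au_t-bu_x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
1. Since $\bar g_j=Bg_jB^T$, the roots $r^i$ do not change. Fix a point $u$ and an index $i$. Choose $w\in\mathbb R[[\bar k]]^n$ with $w(0)\ne0$ and
\[
\big(\bar\pi_2(\bar k)-\bar\lambda^i(\bar k)\,\bar\pi_1(\bar k)\big)w=0 .
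\]
Let $A=\bar k\bar V^T+\cdots$ and $A'$ be the symbols of $-\ell_{\bar K}^*$ and $\ell_{\bar K}$. Invariance gives $\bar\pi_jA=A'\bar\pi_j$, so $A$ commutes with $\bar\pi_1^{-1}\bar\pi_2$. The latter has simple eigenvalues, and hence $Aw=z(\bar k)w$ for a scalar series $z$. In particular, $w(0)$ is an eigenvector of $B^T=a_0I+p_0\bar V^T$, with some eigenvalue $e\ne0$.

In (\ref{loc}), set all derivatives of $u$ to zero and substitute $D_y^j\bt\mapsto\bar k^jw$. The terms containing $\bU$ drop out, and $D_x$ acts as multiplication by
\[
k=a_0\bar k+p_0z(\bar k)=e\bar k+O(\bar k^2).
\]
We get $\bar\pi_j(\bar k)w=\pi_j(k)T(\bar k)w$, where $T(\bar k)$ is the symbol of $T$. Therefore
\[
\bar\lambda^i(\bar k)=\lambda^i(k).
\]
The covector $B^Tw(0)=e\,w(0)$ spans the kernel of $g_2-r^ig_1$, so it is proportional to $dr^i$. Hence $\bar f^i=e^2f^i$. Comparing the coefficients of $\bar k^2$ by means of (\ref{ci}), we obtain $\bar c_i=c_i$.

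2. We use two known facts.
\begin{itemize}
\item[(a)] On a ball, a homogeneous flow of positive degree that preserves a nondegenerate Hamiltonian operator of hydrodynamic type is Hamiltonian \cite{Ge,DMS,DZ}.
\item[(b)] A homogeneous flow of degree at least two that preserves a semisimple pair of hydrodynamic type is zero \cite[Sec.\,4]{DLZ}.
\end{itemize}
By (b), a flow that preserves $J_1,J_2$ and has no terms of degree less than two vanishes. In particular, $Vu_x$ is not a constant multiple of $u_x$. So Theorem \ref{t2} applies to the dispersionless transformation and gives matrices $C_1,C_2$ for the two operators.

The columns of $UC_1$ and $UC_2$ preserve $J_1$ and $J_2$. Applying (a) degree by degree, we find $a=a_0+\cdots$ and $p=p_0+\cdots$ such that (\ref{c1}) holds for $J_1$ with $C=C_1$. In the same way, $K=J_1\delta H/\delta u$ for some $H$. Since $H$ is conserved by $u_x$ and $u_t$, skew-symmetry shows that $\int a\,dx$ and $\int p\,dx$ are conserved by $u_t$. We choose their fluxes with leading terms $b_0$ and $q_0$.

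The $J_1$-Hamiltonian flows of $\int a\,dx$ and $\int p\,dx$ preserve $J_2$. By compatibility, their $J_2$-Hamiltonian flows preserve $J_1$ as well as $J_2$. These flows agree with the columns of $UC_2$ in degree one, hence in all degrees. So (\ref{c1}) holds for $J_2$ too. Condition (\ref{c2}) involves only leading terms, and it holds for both operators by assumption.
\end{proof}

\section{Two examples}\label{s4}
\begin{example}
Put $L_f=f\p_x+\frac12f_x$. The system
\[
u_t=uu_x,\qquad w_t=(uw)_x+\ve^2u_{xxx}
\]
is bihamiltonian with respect to
\[
J_1=\begin{pmatrix}0&\p_x\\ \p_x&0\end{pmatrix},\qquad
J_2=\begin{pmatrix}0&L_u\\ L_u&L_w+\frac32\ve^2\p_x^3\end{pmatrix},
\]
with densities $\frac12u^2w-\frac12\ve^2u_x^2$ and $\frac23uw$. It is dispersive, and $\det(g_2-\lambda g_1)$ has the double root $u$. So neither \cite{XZ} nor \cite{LWZ} applies.

Take $y=t$, $s=x$ in the region $u>0$. In the dependent variables $v=\frac12u^2$ and $z=uw+\ve^2u_{xx}$ the system becomes
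\[
v_s=u_y,\quad z_s=w_y,\qquad\text{where}\quad
u=\sqrt{2v},\quad w=\frac{z-\ve^2(u^{-2}u_y)_y}{u}.
\]
The $t$-component of the form (\ref{green}) is
\[
\theta_1\delta v+\theta_2\delta z+\ve^2(\theta_{2,xx}\,\delta u-\theta_{2,x}\,\delta u_x).
\]
We have $\theta_{2,x}=u^{-1}\theta_{2,y}$, $\theta_{2,xx}=(u^{-2}\theta_{2,y})_y$ and $\delta u_x=(u^{-1}\delta u)_y$. Integrating by parts in $y$, we find the odd variables dual to $v$ and $z$:
\[
\bt_1=\theta_1+2\ve^2u^{-3/2}\big(u^{-3/2}\theta_{2,y}\big)_y,\qquad\bt_2=\theta_2 .
\]
Put $\bar L_f=f\p_y+\frac12f_y$. Rewriting the two odd flows in these variables gives the exact bihamiltonian structure
\begin{align*}
\bar J_1&=\begin{pmatrix}0&\p_y\\ \p_y&-2\ve^2\,\p_y\circ u^{-3/2}\p_y\circ u^{-3/2}\p_y\end{pmatrix},\\
\bar J_2&=\begin{pmatrix}0&\bar L_u\\ \bar L_u&\bar L_w-\frac12\ve^2\,\p_y\circ u^{-1}\p_y\circ u^{-1}\p_y\end{pmatrix}.
\end{align*}
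\end{example}

\begin{example}
Consider the KdV equation $u_t=3uu_x+\ve^2u_{xxx}$, with
\[
J_1=\p_x,\qquad J_2=2u\p_x+u_x+\ve^2\p_x^3 .
\]
Let $\Omega^1,\Omega^2,\Omega^3$ be the conservation laws with densities $u$, $\frac12u^2$, $\frac12(u^3-\ve^2u_x^2)$ and fluxes $\frac32u^2+\cdots$, $u^3+\cdots$, $\frac98u^4+\cdots$. Condition (\ref{c1}) for $J_1$ says that, up to exact forms, $dy$ and $ds$ are of the form
\[
c_x\,dx+c_t\,dt+c_1\Omega^1+c_2\Omega^2+c_3\Omega^3
\]
with constant coefficients. The constant matrix $S$ can be evaluated at $u=0$. We find that $J_1$ stays local exactly when $dy$ and $ds$ span an isotropic plane of the quadratic form
\[
S_1=2c_xc_2+2c_tc_3-c_1^2 .
\]
One such transformation, nonlinear in both variables, is $dy=\Omega^2$, $ds=\Omega^3$ in the region $u>0$.

For $J_2$ to stay local as well, we need $c_3=0$, and the plane must also be isotropic for $S_2=2c_xc_1+2c_tc_2$. An isotropic plane of $S_1$ with $c_3=0$ contains $dt$. Then $S_2$ forces $c_2=0$, and $S_1$ forces $c_1=0$. So, up to exact forms, only the linear transformations keep both KdV structures local.

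This rigidity fails for the Toda system
\[
\ve w_t=e^{u(x+\ve)}-e^{u(x)},\qquad \ve u_t=w(x)-w(x-\ve)
\]
with its standard pair \cite{CDZ}. Here $\int w\,dx$ is a Casimir of $J_1$ and the Hamiltonian for $J_2$, while $g_1(dw,dw)=0$ and $g_2(dw,dw)=2e^u$. In the region $w^2\ne e^u$, the transformation
\[
dy=dx,\qquad ds=w\,dx+(e^u+\cdots)\,dt
\]
therefore satisfies (\ref{c1}) and (\ref{c2}) for both operators. By Theorem \ref{t5}, it yields a local bihamiltonian structure with the same central invariants.
\end{example}

\section{Conclusion}\label{s5}
Reciprocal transformations preserve the Hamiltonian property and compatibility for all evolutionary systems with hydrodynamic limit, and conditions (\ref{c1}) and (\ref{c2}) decide locality. For linear transformations the whole Schouten algebra of invariant local multivectors of positive super degree is preserved, whether or not the system is integrable.

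Two limitations should be kept in mind. The results concern formal series in $\ve$, as is usual in the program of \cite{DZ}. Also, Theorem \ref{t2} concerns the transform of a given operator. The system (\ref{new}) may have further local Hamiltonian structures that are not transforms of local ones, as examples in \cite{FP,LZ1} show.

\begin{thebibliography}{99}
\bibitem{Ab} S. Abenda, Reciprocal transformations and local Hamiltonian structures of hydrodynamic type systems, arXiv:0805.2351.
\bibitem{AG} S. Abenda, T. Grava, Reciprocal transformations and flat metrics on Hurwitz spaces, arXiv:0704.1779.
\bibitem{CDZ} G. Carlet, B. Dubrovin, Y. Zhang, The extended Toda hierarchy, Mosc. Math. J. 4 (2004).
\bibitem{DMS} L. Degiovanni, F. Magri, V. Sciacca, On deformation of Poisson manifolds of hydrodynamic type, Comm. Math. Phys. 253 (2005).
\bibitem{DLZ} B. Dubrovin, S.-Q. Liu, Y. Zhang, On Hamiltonian perturbations of hyperbolic systems of conservation laws I, Comm. Pure Appl. Math. 59 (2006); arXiv:math/0410027.
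\bibitem{DZ} B. Dubrovin, Y. Zhang, Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160.
\bibitem{Fe} E. V. Ferapontov, Dupin hypersurfaces and integrable Hamiltonian systems of hydrodynamic type which do not possess Riemann invariants, Differential Geom. Appl. 5 (1995).
\bibitem{FP} E. V. Ferapontov, M. V. Pavlov, Reciprocal transformations of Hamiltonian operators of hydrodynamic type: nonlocal Hamiltonian formalism for linearly degenerate systems, J. Math. Phys. 44 (2003); arXiv:nlin/0212026.
\bibitem{FPV} E. V. Ferapontov, M. V. Pavlov, R. F. Vitolo, Systems of conservation laws with third-order Hamiltonian structures, arXiv:1703.06173.
\bibitem{Ge} E. Getzler, A Darboux theorem for Hamiltonian operators in the formal calculus of variations, Duke Math. J. 111 (2002).
\bibitem{KKV} P. Kersten, I. Krasil'shchik, A. Verbovetsky, Hamiltonian operators and $\ell^*$-coverings, J. Geom. Phys. 50 (2004).
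\bibitem{KKVV} P. Kersten, I. Krasil'shchik, A. Verbovetsky, R. Vitolo, Hamiltonian structures for general PDEs, arXiv:0812.4895.
\bibitem{LWZ} S.-Q. Liu, Z. Wang, Y. Zhang, Variational bihamiltonian cohomologies and integrable hierarchies III: linear reciprocal transformations, arXiv:2305.10851.
\bibitem{LZ1} S.-Q. Liu, Y. Zhang, Jacobi structures of evolutionary partial differential equations, Adv. Math. 227 (2011); arXiv:0910.2085.
\bibitem{LZ2} S.-Q. Liu, Y. Zhang, Bihamiltonian cohomologies and integrable hierarchies I: a special case, arXiv:1208.5847.
\bibitem{LSV} P. Lorenzoni, S. Shadrin, R. Vitolo, Miura-reciprocal transformations and localizable Poisson pencils, Nonlinearity 37 (2024); arXiv:2301.04475.
\bibitem{LV} P. Lorenzoni, R. Vitolo, Weakly nonlocal Poisson brackets, Schouten brackets and supermanifolds, arXiv:1909.07695.
\bibitem{Pav} M. V. Pavlov, Conservation of the ``forms'' of Hamiltonian structures upon linear substitution for independent variables, Math. Notes 57 (1995).
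\bibitem{Ts} S. P. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, Math. USSR Izv. 37 (1991).
\bibitem{XZ} T. Xue, Y. Zhang, Bihamiltonian systems of hydrodynamic type and reciprocal transformations, Lett. Math. Phys. 75 (2006); arXiv:math/0510250.
\end{thebibliography}

\end{document}
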